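# Linear PID control globally stabilizes every two-joint arm, but not every three-joint arm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether classical linear PID control can globally stabilize a rigid robot is a long-standing question. A recent counterexample rules out scalar gains. We answer the question for matrix gains and physical serial arms. Every arm with two revolute joints admits globally stabilizing positive definite gains. In contrast, there is an open set of three-joint arms that no gain matrices globally regulate. For these arms, every linear controller with full integral action, of any order, has an exponentially diverging solution.

## 1. The problem and the results

Consider

$$\frac{d}{dt}\big(M(q)\dot q\big)-\partial_q\big(\tfrac12\dot q^{\mathsf T}M(q)\dot q\big)+g(q)=u,\qquad q\in\mathbb R^n. \tag{1}$$

Throughout, $M$ is smooth, symmetric positive definite and $2\pi$-periodic in each variable. The force $g=\nabla V$ is smooth, and $g$ and $Dg$ are bounded. An *$n$R arm* is an open chain of rigid links with $n$ revolute joints and a fixed base. Its inertia matrix does not depend on $q_1$.

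For a set point $q^*$ and error $e=q-q^*$, the classical PID controller is

$$u=-K_Pe-K_I\int_0^t e-K_D\dot q,\qquad K_P,K_I,K_D\in\mathbb R^{n\times n}. \tag{2}$$

It *globally regulates* (1) if $(e,\dot q)\to0$ for every set point and every initial position and velocity. It *globally stabilizes* (1) if, for every set point, the closed loop has a globally asymptotically stable equilibrium with $e=0$. Stabilization implies regulation.

### Previous results

Local and semiglobal stability of (2) are classical [2, 3]. Global stability is known for modified controllers, for example with a nonlinear integrator [4] or with integration started after a transient [5]. The exact global criteria of [6] for coupled systems assume a constant input matrix, so they do not cover variable inertia.

The strongest result I know for (1)–(2) is [7], from September 2026. As stated in its abstract, it treats **scalar** gains $(k_p,k_i,k_d)\in\mathbb R^3$. It proves global regulation for one degree of freedom, and constructs a system with several degrees of freedom, satisfying the standard structural assumptions, that no scalar gains globally regulate. That statement does not exclude matrix gains, or even different gains at different joints.

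### New results

**Theorem 1.** If $M$ depends on only one joint angle, then some symmetric positive definite $K_P,K_I,K_D$ globally stabilize (1). The gains depend only on $M$ and on bounds for $g$ and $Dg$. In particular, this holds for every 2R arm.

The negative results cover all linear controllers

$$\dot z=\mathsf Az+\mathsf Be,\qquad u=f-K_D\dot q,\qquad f=-\mathsf Cz-K_Pe. \tag{3}$$

Put $K(s)=K_P+sK_D+\mathsf C(sI-\mathsf A)^{-1}\mathsf B$. The controller has *full integral action* if $K_I:=\lim_{s\to0}sK(s)$ exists and is invertible. No symmetry, sign or stability assumption is made.

**Theorem 2.** There is a nonempty open set of physical 3R arms under uniform gravity, each with the following properties.

- **(a)** For every controller (3) with full integral action and every set point, some solution with $z(0)=0$ has unbounded error and satisfies $|\dot q(t)|\ge c\,\mathrm e^{\sigma t}$ for all $t\ge0$, where $c,\sigma>0$.
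- **(b)** No matrices $K_P,K_I,K_D$ make (2) globally regulate the arm.

Openness refers to the geometric and inertial parameters. Part (a) holds for every $V$, so exact gravity compensation does not help.

**Theorem 3.** For every $n\ge2$ there is a system (1), not required to be a serial arm, with properties (a) and (b).

**Corollary 4.** Positive definite, globally stabilizing PID gains exist for every $n$R arm if and only if $n\le2$.

### Origin of the method

Ishizaki, Nishino and Chakrabortty [1] split a power system into a mechanical part and a part mapping velocity to torque. They study equilibrium-independent passivity [8] of the second part with two tools:

- The Bregman divergence of a convex energy provides a storage function at every equilibrium.
- Failure of positive realness, such as a multiple pole at the origin, excludes every storage function.

Theorem 1 uses the first tool, centred at an equilibrium that moves with the integrator. The negative results start from the second: the velocity-to-torque map $K(s)/s$ has a double pole at zero, so slow motions can extract energy from the controller.

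We then show that a chaotic robot can perform such a motion by itself. Steering slow variables with a horseshoe is an idea from Hamiltonian dynamics [9, 10]. Here it is applied to a dissipative feedback loop over infinite time.

All closed-loop solutions exist for $t\ge0$, because $1+\dot q^{\mathsf T}M\dot q+|e|^2+|z|^2$ grows at most exponentially. Auxiliary notation is local to each proof.

## 2. Proof of Theorem 1

Write $q=(q_1,q_2)\in\mathbb R^{n-1}\times\mathbb R$, with $M=M(q_2)$. Completing the square in the kinetic energy gives

$$T=\tfrac12(\dot q_1+a\dot q_2)^{\mathsf T}J(\dot q_1+a\dot q_2)+\tfrac12\mu^2\dot q_2^2,$$

where $J\succ0$, $\mu>0$ and $a$ are periodic in $q_2$. Write $a=\bar a+\chi'$ with $\bar a$ constant and $\chi$ periodic. Set

$$x=Se=(e_1+\bar ae_2,\ e_2),\qquad (K_P,K_I,K_D)=(k_p,k_i,k_d)\,S^{\mathsf T}S,$$

with positive scalars $k_p,k_i,k_d$.

Express all functions in terms of $x$. Their bounds do not depend on $q^*$. Define

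$$U=\tfrac12k_p|x|^2+V,\quad \nu=-k_i\!\int x,\quad y=x_1+\chi,\quad p=J\dot y .$$

The total force is $F=-k_d\dot x-\nabla U(x)+\nu$. Lagrange's equations in the coordinates $(y,x_2)$ are

$$\dot p=F_1,\qquad \mu\frac{d}{dt}(\mu\dot x_2)=F_2-\chi'\cdot F_1+\tfrac12\dot y^{\mathsf T}J'\dot y. \tag{4}$$

Choose $\lambda$ so large that the bilinear form

$$b(d,F)=\lambda\,d_1\cdot F_1+d_2(F_2-\chi'\cdot F_1)/\mu$$

satisfies $b(d,d)\ge c|d|^2$ uniformly in $x_2$. Next choose $k_p$ so large that $\nabla^2U\succeq I$ and

$$b\big(x-\bar x,\nabla U(x)-\nabla U(\bar x)\big)\ge2|x-\bar x|^2\quad\text{for all }x,\bar x. \tag{5}$$

Choose $k_d^2>k_p\max\|J\|$. The constants below are independent of $k_i\in(0,1]$, which is chosen last.

**Step 1: an ultimate bound for $p$.** Put

$$\tilde x=x_1-\nu_1/k_p,\quad m=p-k_d\chi,\quad P=p+k_d\tilde x,\quad \gamma=k_p/k_d.$$

Since $\dot x_1=J^{-1}p-\dot\chi$ and $k_d\tilde x=P-m+O(1)$, equation (4) gives

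$$\dot m=-k_dJ^{-1}m-\gamma(P-m)+O(1),\qquad \dot P=-\gamma(P-m)+O(1+|\dot\nu_1|).$$

Also $\dot\nu_1=-k_i(\nu_1/k_p+\tilde x)$. For $Z=(m,P)$, the linear terms contribute

$$-m^{\mathsf T}(k_dJ^{-1}-\gamma I)m-\gamma|P|^2$$

to $\frac12\frac d{dt}|Z|^2$. This form is uniformly negative definite. Hence, for small $k_i$, the upper Dini derivatives satisfy

$$|Z|'\le-c|Z|+C+Ck_i|\nu_1|,\qquad |\nu_1|'\le-\frac{k_i}{k_p}|\nu_1|+Ck_i(|Z|+1).$$

Adding $2Ck_p$ times the second inequality to the first shows that $Z$ and $\nu_1$ are bounded when $k_i$ is small. Taking upper limits in the two inequalities then gives

$$c\limsup|Z|\le C+C^2k_pk_i(\limsup|Z|+1).$$

So there is a constant $p_0>0$, independent of small $k_i$, such that every solution eventually remains in $\{|p|\le p_0\}$.

**Step 2: Bregman storage.** Let $\bar x=(\nabla U)^{-1}(\nu)$ be the equilibrium for frozen $\nu$, and put $d=x-\bar x$. Define

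$$\mathfrak B(x,\bar x)=U(x)-U(\bar x)-\nabla U(\bar x)\cdot(x-\bar x),\qquad W_0=T+\mathfrak B(x,\bar x)+\mathfrak B(0,\bar x).$$

Using $\dot T=F\cdot\dot x$ and $\dot\nu=-k_i(d+\bar x)$, we obtain

$$\dot W_0=-k_d|\dot x|^2-\dot\nu\cdot(d-\bar x)=-k_d|\dot x|^2+k_i\big(|d|^2-|\bar x|^2\big).$$

For $N=\lambda d_1\cdot p+d_2\mu\dot x_2$, equation (4) gives

$$\dot N=\lambda\dot d_1\cdot p+\dot d_2\mu\dot x_2+b(d,F)+\frac{d_2\,\dot y^{\mathsf T}J'\dot y}{2\mu}.$$

When $|p|\le p_0$, the last term is at most $C|d||\dot x|$. Moreover, $|\dot d|\le|\dot x|+k_i(|d|+|\bar x|)$. By (5) and Young's inequality,

$$\dot N\le-|d|^2+\tfrac14|\bar x|^2+C|\dot x|^2 .$$

Thus, on $\{|p|\le p_0\}$, the function $W=W_0+2k_iN$ satisfies

$$\dot W\le-(k_d-2Ck_i)|\dot x|^2-k_i|d|^2-\tfrac12k_i|\bar x|^2 .$$

For small $k_i$, $W$ is comparable to $|\dot x|^2+|d|^2+|\bar x|^2$, so it decays exponentially in this region. The region contains a neighbourhood of the equilibrium, and every solution eventually remains in it. ∎

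## 3. Steerable inertia matrices

We treat two cases together.

- In the *serial case*, $n\ge3$, $M$ is independent of $q_1$, and $p=(M\dot q)_1$.
- In the *general case*, we set $p=0$ and omit its equation.

Let $\mathcal S$ be the compact manifold of states $(q,v)$ with $v^{\mathsf T}Mv=1$ and $p=0$. Angles are taken modulo $2\pi$, and $q_1$ is discarded in the serial case. The *free flow* on $\mathcal S$ is (1) with $u=g=0$, and $\tau$ denotes its time. The *displacement* of an orbit segment is $\int v\,d\tau\in\mathbb R^n$. It includes the motion of $q_1$.

Write $\dim\mathcal S=2k+1$. A *box* is a local cross-section with coordinates $(a,b)$ in the product of two closed unit balls of $\mathbb R^k$. Products carry the maximum norm.

A *branch* from one box to another (possibly the same) is a $C^1$ family of orbit segments, indexed by all $(\bar a,b)$ in the product of the balls, running

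$$\text{from }(\Phi(\bar a,b),\,b)\quad\text{to}\quad(\bar a,\,\Psi(\bar a,b)),\qquad |\Phi|,|\Psi|,\|D\Phi\|,\|D\Psi\|<\tfrac14 .$$

**Definition.** $M$ is *steerable* if there is a finite nonempty family of boxes and branches with this property: for each box and each unit vector $\xi\in\mathbb R^n$, some branch leaving that box has $\xi\cdot\int v\,d\tau>1$ on all its segments.

Branches persist under $C^1$-small changes of the vector field. Indeed, if $\Pi$ is the Poincaré map along a segment, differentiating $\bar a=\Pi_a(\Phi(\bar a,b),b)$ shows that $\partial_a\Pi_a$ is invertible. The implicit function theorem and compactness then apply. Hence steerability is open under $C^2$-small changes of $M$ within either case.

The displacement condition is also open in $\xi$. It therefore suffices to find a branch for each box and each $\xi$, since compactness gives a finite subfamily.

We use the classical Smale–Shilnikov construction in cross form [11]; see also [9, 10].

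**Lemma 5.** Given finitely many hyperbolic periodic orbits, one can place an arbitrarily small box on each so that the following holds. Let $\gamma_0\to\dots\to\gamma_l$, with $l\ge1$, be a chain of transverse heteroclinic connections between them. For all sufficiently large $m_0,\dots,m_l$, there is a branch that follows the chain and makes $m_i$ turns near $\gamma_i$. Its displacement is $\sum m_iD(\gamma_i)+O(1)$, where $D(\gamma)$ is the displacement over one period and the error bound is independent of the $m_i$.

We recall the construction. Straighten the local stable and unstable manifolds to $a=0$ and $b=0$. An orbit making $m$ turns is determined by its initial $b$ and final $a$. Its other two end coordinates tend to zero in $C^1$ as $m\to\infty$. Its $i$th point is within $O(\lambda^i+\lambda^{m-i})$ of the periodic orbit, with $\lambda<1$, which gives the displacement estimate. By transversality, each heteroclinic passage can be solved locally for $(a,\bar b)$ in terms of $(\bar a,b)$. For large $m_i$, the equations matching consecutive pieces are a contraction.

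### 3.1 A spherical wrist

Take three joints with concurrent axes, whose angles are the ZXZ Euler angles $q=(\psi,\theta,\varphi)$. The first link has moment of inertia $\delta^2$ about its axis. The second link is massless for now. The third has principal moments $(1+2\delta,1,1)$ about the wrist centre. Then

$$M=M_0+2\delta\,hh^{\mathsf T},\quad 
M_0=\begin{pmatrix}1+\delta^2&0&\cos\theta\\0&1&0\\\cos\theta&0&1\end{pmatrix},\quad 
h=\begin{pmatrix}\sin\theta\sin\varphi\\\cos\varphi\\0\end{pmatrix}. \tag{6}$$

**Proposition 6.** For all sufficiently small $\delta>0$, the matrix (6) is steerable in the serial case.

*Proof.* Write the momentum as $(0,P,\delta j)$, and put

$$\alpha=\frac{\delta}{\sqrt{\delta^2+\sin^2\theta}},\qquad \beta=\frac{\sin\theta}{\sqrt{\delta^2+\sin^2\theta}}.$$

By the Sherman–Morrison formula, $\mathcal S$ is the level $H=\frac12$ of

$$H=\tfrac12P^2+\tfrac12(1+\delta^2)\alpha^2j^2-\frac{\delta\,(P\cos\varphi-\alpha\beta j\cos\theta\sin\varphi)^2}{1+2\delta(\cos^2\varphi+\beta^2\sin^2\varphi)}. \tag{7}$$

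The symplectic form is $d\theta\wedge dP+\delta\,d\varphi\wedge dj$. The system is invariant under $\theta\mapsto\theta+\pi$ and under $(\theta,P)\mapsto(-\theta,-P)$.

There are four periodic orbits

$$\theta\in\{0,\pi\},\qquad P=0,\qquad j=\pm(1+\delta^2)^{-1/2}.$$

Their joint velocities are positive multiples of

$$\pm(-1,0,1+\delta^2)\ \text{ at }\theta=0,\qquad \pm(1,0,1+\delta^2)\ \text{ at }\theta=\pi. \tag{8}$$

We connect each orbit at $0$ transversely to each orbit at $\pi$. Fix a large $N$, and then take $\delta\le N^{-2}$ sufficiently small.

*Near the periodic orbits.* Set $\theta=\delta y$ and use the time $\tau/\delta$. For bounded $y$, the system is smooth in $\delta$ at $\delta=0$, where its Hamiltonian is

$$\tfrac12P^2+\frac{j^2}{2(1+y^2)}.$$

The orbits $y=P=0$, $j=\pm1$ are hyperbolic, with linearization $y''=y$. Their unstable and stable manifolds have the same value of $j$, and are given by $P=y/\sqrt{1+y^2}$ and $P=-y/\sqrt{1+y^2}$ respectively.

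Hyperbolicity persists, and compact parts of these manifolds vary continuously in $C^1$. Thus the unstable manifolds from $\theta=0$ meet $\{\theta=N\delta,\ P>0\}$ in graphs $j=\pm1+o(1)$ over the $\varphi$-circle. Likewise, the stable manifolds of the orbits at $\pi$ meet $\{\theta=\pi-N\delta,\ P>0\}$ in graphs $j=\pm1+o(1)$. The errors tend to zero in $C^1$ as $\delta\to0$.

*Between the two sections.* Let $N\delta\le\theta\le\pi-N\delta$ and $|j|\le10$. Then $\delta/2\le\alpha\le2/N$, so $J=\alpha j$ is small. By (7), the positive root of $H=\frac12$ has the form

$$P=\sqrt{1-J^2}+\delta\,G(J,\varphi,\beta,\cos\theta,\delta),$$

where $G$ is smooth and equals $\cos^2\varphi$ at $J=\delta=0$. With $\theta$ as the independent variable,

$$\frac{d\varphi}{d\theta}=-\frac{\partial_jP}{\delta}=\frac{\alpha^2j}{\delta\sqrt{1-\alpha^2j^2}}-\alpha G_J,\qquad 
\frac{dj}{d\theta}=\frac{\partial_\varphi P}{\delta}=G_\varphi .$$

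This vector field differs from $(0,-\sin2\varphi)$ by $O(\alpha+\alpha^2/\delta)$, in $C^1$ with respect to $(\varphi,j)$. The constant is independent of $N$ and $\delta$. Moreover,

$$\int_{N\delta}^{\pi-N\delta}\Big(\alpha+\frac{\alpha^2}{\delta}\Big)d\theta\le\frac{2\pi}N+2\delta\cot(N\delta)\le\frac{2\pi+2}{N}.$$

Apply Gronwall's inequality to the equation and its variational equation. On $|j|\le2$, the passage map is then $O(1/N)$-close in $C^1$ to

$$(\varphi,j)\mapsto(\varphi,\ j-\pi\sin2\varphi).$$

For any $\iota,\iota'\in\{\pm1\}$, the curve $j=\iota-\pi\sin2\varphi$ crosses $j=\iota'$ transversely, because $|\iota-\iota'|\le2<\pi$. These crossings persist and give the required connections.

*Displacements.* By the two symmetries, each periodic orbit connects transversely to both orbits at the other value of $\theta$, with either increment $\Delta\theta=\pm\pi$. Apply Lemma 5 with small boxes.

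If $\xi=(0,\pm1,0)$, use one connection with the corresponding increment. Otherwise, one of the vectors (8) has positive scalar product with $\xi$. Reach that orbit by one or two connections, and make sufficiently many turns there. ∎

### 3.2 Examples in every dimension

**Proposition 7.** For every $n\ge2$, some periodic $M$ is steerable in the general case.

*Proof.* An open regular neighbourhood of the wedge of the coordinate circles in $\mathbb T^n$ carries a complete hyperbolic metric with compact convex core. For $n=2$, take a one-holed torus with a funnel. For $n\ge3$, take the quotient of hyperbolic space by an orientation-preserving classical Schottky group of rank $n$. Keep this metric near the convex core, and extend it to a smooth metric $M$ on $\mathbb T^n$.

The classes of the oriented coordinate circles contain $2n$ hyperbolic closed geodesics. Their displacements are $\pm2\pi$ times the coordinate vectors.

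Any one of them connects to any other within the convex core. To see this, join the backward endpoint of a lift of the first to a distinct forward endpoint of a lift of the second. The connection is transverse, because weak stable and weak unstable leaves in hyperbolic space are transverse. For each $\xi$, one of these geodesics has $\xi\cdot D(\gamma)>0$. Apply Lemma 5. ∎

## 4. Steerability defeats integral action

**Theorem 8.** If $M$ is steerable, then property (a) of Theorem 2 holds for every $V$.

Fix the controller and the set point. Since $z(0)=0$, we may restrict (3) to its controllable subspace, which does not change $K(s)$. Choose $\mathsf F$ such that $\mathsf A+\mathsf B\mathsf F$ is Hurwitz. Choose $\Gamma\ge1$ such that

$$|v^{\mathsf T}K_Dv|\le\tfrac12(\Gamma-1)\,v^{\mathsf T}M(q)v\quad\text{for all }q,v.$$

### 4.1 A slow motion that extracts energy

**Lemma 9.** For every $w>0$ there are $\sigma,c,C>0$ and smooth functions $r,\zeta,p_r,E_r$ on $[0,\infty)$ with the following properties. With $f_r=-\mathsf C\zeta-K_Pr$,

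$$\dot\zeta=\mathsf A\zeta+\mathsf Br,\quad\zeta(0)=0,\quad \dot p_r=(f_r-K_D\dot r)_1,\quad \dot E_r=-\Gamma E_r+f_r\cdot\dot r .$$

The function $r$ is unbounded, and

$$|r|+|\dot r|+|\zeta|\le C\mathrm e^{\sigma t},\qquad E_r\ge c\,\mathrm e^{2\sigma t},\qquad |\dot r|^2+p_r^2\le w^2E_r. \tag{9}$$

In the general case, $p_r=0$ and its equation is omitted.

*Proof.* Let $\mathcal U=\{u:u_1=0\}$ in the serial case, and $\mathcal U=\mathbb R^n$ otherwise. The bilinear form $Q(b,b')=b^{\mathsf T}K_I^{-1}b'$ is nonzero on $\mathcal U$. Otherwise $K_I^{-1}$ would map $\mathcal U$ injectively into $\mathcal U^\perp$, which has smaller dimension.

First ignore the condition $\zeta(0)=0$. For small complex $s\ne0$, the signals

$$r=-\mathrm e^{st}K(s)^{-1}b,\qquad \zeta=(sI-\mathsf A)^{-1}\mathsf Br$$

solve the controller equation, with

$$u_r:=f_r-K_D\dot r=\mathrm e^{st}b,\qquad \dot r=-\big(s^2K_I^{-1}+O(|s|^3)\big)\mathrm e^{st}b. \tag{10}$$

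We use real combinations of such signals with $u_r\in\mathcal U$. Set $p_r=0$ and

$$E_r(t)=\int_0^\infty \mathrm e^{-\Gamma t'}\big(u_r\cdot\dot r+\dot r^{\mathsf T}K_D\dot r\big)(t-t')\,dt'. \tag{11}$$

In each case below, $\omega>0$ is small.

*Case 1: $Q(b,b)<0$ for some $b\in\mathcal U$.* Take $u_r=\mathrm e^{\omega t}b$. By (10),

$$u_r\cdot\dot r\ge c\,\omega^2\mathrm e^{2\omega t},\qquad |\dot r|^2\le C\omega^4\mathrm e^{2\omega t}. \tag{12}$$

Then (11) gives (9) with $\sigma=\omega$.

*Case 2: $Q$ is skew on $\mathcal U$.* Choose $b,b'\in\mathcal U$ with $Q(b,b')>0$, and take

$$u_r=\operatorname{Re}\big(\mathrm e^{(1+i)\omega t}(b+ib')\big).$$

Since $s^2=2i\omega^2$, we get $u_r\cdot\dot r=(2\omega^2Q(b,b')+O(\omega^3))\mathrm e^{2\omega t}$. So (12) holds again.

*Case 3: $Q(b,b)>0$ for some $b\in\mathcal U$.* Put $\vartheta=\omega t$ and take

$$u_r=F(\vartheta)b,\qquad F=\sin\vartheta+\epsilon(\cos\vartheta-\cos3\vartheta),\qquad|\epsilon|\le1.$$

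By (10), the function $G=b\cdot\dot r/(\omega^2Q(b,b))$ is a trigonometric polynomial in $\vartheta$ with harmonics 1 and 3, and $G=-F''+O(\omega)$. In particular, $G(0)=-8\epsilon+O(\omega)$. By continuity, we can choose $\epsilon=O(\omega)$ so that $G(0)=0$.

Now $F$ and $G$ vanish at all multiples of $\pi$ and are $O(\omega)$-close to $\sin\vartheta$ in $C^1$. Each therefore equals $(1+O(\omega))\sin\vartheta$. Hence

$$u_r\cdot\dot r\ge c\,\omega^2\sin^2\vartheta,\qquad |\dot r|^2\le C\omega^4(\sin^2\vartheta+\omega^2).$$

Direct integration gives

$$\int_0^\infty \mathrm e^{-\Gamma t'}\sin^2(\vartheta-\omega t')\,dt'=\frac{\Gamma^2\sin^2\vartheta-2\omega\Gamma\sin\vartheta\cos\vartheta+2\omega^2}{\Gamma(\Gamma^2+4\omega^2)}.$$

The numerator is at least $\frac13\Gamma^2\sin^2\vartheta+\frac12\omega^2$, so the integral is comparable to $\sin^2\vartheta+\omega^2$. By (11),

$$E_r\ge(c\,\omega^2-C\omega^4)(\sin^2\vartheta+\omega^2).$$

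Thus $|\dot r|^2<w^2E_r$ everywhere when $\omega$ is small.

Fix $\omega$ and $\epsilon$, and replace $u_r$ by $\mathrm e^{\sigma t}F(\omega t)b$. The functions $\mathrm e^{-\sigma t}\dot r$ and $\mathrm e^{-2\sigma t}E_r$ are periodic in $t$ and continuous in $\sigma$. The strict inequality persists for small $\sigma>0$, which gives (9).

*The initial condition.* By controllability, we can add to $r$ a smooth function supported in $(0,1)$ so that the solution with $\zeta(0)=0$ agrees with the previous $\zeta$ for $t\ge1$. Define $p_r$ by its equation and $p_r(1)=0$. Solve the equation for $E_r$ with a sufficiently large initial value. Then (9) holds on $[0,1]$. For $t\ge1$, the only change is a positive multiple of $\mathrm e^{-\Gamma t}$ added to $E_r$.

Finally, for $t\ge1$ the function $\mathrm e^{-\sigma t}r$ is periodic and not identically zero, so $r$ is unbounded. ∎

### 4.2 Following this motion keeps the speed high

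For a large amplitude $R$, put

$$\rho=(\dot q^{\mathsf T}M\dot q)^{1/2},\quad \tilde e=e-Rr,\quad\tilde z=z-R\zeta,\quad d=\tilde e-\mathsf F\tilde z .$$

Consider closed-loop solutions with

$$z(0)=0,\qquad p(0)=Rp_r(0),\qquad \tfrac12\rho(0)^2=R^2E_r(0). \tag{13}$$

**Lemma 10.** There is a constant $\Lambda$ such that, for every $\kappa$ and all $R\ge R_0(\kappa)$, the following holds. If a solution satisfies (13) and $|d|\le\kappa$ on $[0,T]$, then on $[0,T]$

$$\rho^2\ge R^2E_r,\qquad |p|\le2w\rho,\qquad |\dot d-\dot q|\le2w\rho,\qquad |(e,z)|\le\Lambda\rho. \tag{14}$$

*Proof.* The $O(\cdot)$ constants here may depend on $\kappa$, but not on $R$ or $T$.

Since $\dot{\tilde z}=(\mathsf A+\mathsf B\mathsf F)\tilde z+\mathsf Bd$ and $\tilde z(0)=0$, the quantities $\tilde z$, $\dot{\tilde z}$, $\tilde e$ and $f-Rf_r$ are $O(1)$. In the serial case,

$$\frac d{dt}(p-Rp_r)=\big(f-Rf_r-g-K_D\dot{\tilde e}\big)_1,$$

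so $p-Rp_r=O(1+t)$.

The kinetic energy $E=\rho^2/2$ satisfies

$$\dot E=\dot q\cdot(f-g)-\dot q^{\mathsf T}K_D\dot q\ \ge\ Rf_r\cdot\dot q-\Gamma E-O(1).$$

Set $W=E-R^2E_r-Rf_r\cdot\tilde e$. Using $\dot q=R\dot r+\dot{\tilde e}$, we obtain

$$\dot W\ge-\Gamma W-R(\Gamma f_r+\dot f_r)\cdot\tilde e-O(1)\ge-\Gamma W-O(R\mathrm e^{\sigma t}).$$

Since $W(0)=O(R)$, it follows that $E\ge R^2E_r-O(R\mathrm e^{\sigma t})$. For large $R$, this gives $\rho^2\ge R^2E_r$.

The remaining bounds follow from (9), the estimates above, and $\dot d-\dot q=-R\dot r-\mathsf F\dot{\tilde z}$. One may take $\Lambda=1+\sup_t|(r,\zeta)|/\sqrt{E_r}$. ∎

### 4.3 Proof of Theorem 8

We construct a solution satisfying (13) along which $d$ stays bounded.

**Step 1: fast and slow variables.** Put $\eta=p/\rho$. For small $\eta$, represent the unit velocity $v=\dot q/\rho$ by $\eta$ and a point $x\in\mathcal S$ with the same configuration. Explicitly, in the serial case,

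$$v=\sqrt{1-\eta^2/M_{11}}\;v_x+(\eta/M_{11},0,\dots,0)^{\mathsf T},$$

where $v_x$ is the velocity of $x$. In the time $d\tau=\rho\,dt$, free motion has the form $x'=X(x,\eta)$, $\eta'=0$.

Choose $\eta_0>0$ so small that the branches and their displacement inequalities persist for $|\eta|\le2\eta_0$. Shrink $\eta_0$ so that the strict bounds $\frac14$ still hold when $\eta/\eta_0$ is included as an argument of $\Phi$ and $\Psi$. Let $L$ strictly bound both the $\tau$-duration and the length $\int|v|\,d\tau$ of all these segments. Both $\eta_0$ and $L$ depend only on $M$.

Apply Lemmas 9 and 10 with $w=\min\{\eta_0/2,\,1/(4L)\}$. Introduce the slow variables

$$y=(\eta/\eta_0,\ \log\rho,\ e/\rho,\ z/\rho,\ t).$$

We treat $e$ as an independent variable with $e'=v$, and evaluate $g$ at $q^*+e$. Agreement of $q^*+e$ with the angles of $x$ is preserved by the flow.

Where $(e,z)/\rho$ is bounded and $\rho\ge1$, the function

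$$\frac{u-g}{\rho}=-\mathsf C\frac z\rho-K_P\frac e\rho-K_Dv-\frac{g(q^*+e)}\rho$$

is bounded in $C^1$ with respect to $(x,y)$, because $g$ and $Dg$ are bounded. The force enters $v'$ and $(\log\rho)'$ through $(u-g)/\rho^2$. Consequently,

$$x'=X(x,\eta)+O(1/\rho),\qquad y'=O(1/\rho),$$

with both errors estimated in $C^1$.

For large $\rho_0$, each branch therefore persists for all initial $y$ in the convex set

$$\Omega=\{|\eta|\le\eta_0,\ |(e,z)|\le\Lambda\rho,\ \rho\ge\rho_0\}.$$

It takes the form

$$a=\Phi(\bar a,b,y),\qquad \bar b=\Psi(\bar a,b,y),\qquad \bar y=y+\Sigma(\bar a,b,y),$$

where

$$|\Phi|,|\Psi|,\|D\Phi\|,\|D\Psi\|\le\tfrac14,\qquad |\Sigma|,\|D\Sigma\|\le C_1/\rho.$$

The displacement inequalities and the bounds by $L$ remain valid.

**Step 2: propagating disks.** A *disk* is a graph $(b,y)=(h(a),k(a))$ over $|a|\le1$, contained in the product of a box and $\Omega$, with

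$$\operatorname{Lip}h\le1,\qquad \operatorname{Lip}k\le4C_1/\rho_*.$$

Here $\rho_*$ is the minimum of $\rho$ on the graph. We take $\rho_0$ large compared with $C_1$, so in particular $\operatorname{Lip}k\le1$.

Fix a disk and any branch leaving its box. For each $\bar a$, the equation

$$a=\Phi(\bar a,h(a),k(a))$$

has a unique solution by contraction. This solution is $\frac14$-Lipschitz in $\bar a$. Thus a compact part of the disk maps onto a new graph over the whole ball, with

$$\operatorname{Lip}\bar h\le\tfrac14,\qquad \operatorname{Lip}\bar k\le\tfrac14\operatorname{Lip}k+C_1/\rho_*\le2C_1/\rho_*.$$

The new minimum of $\rho$ is at most $2\rho_*$. Hence the new graph is a disk, provided its slow variables lie in $\Omega$.

For the initial disk, take any box, set $b=0$ and $t=0$, and impose (13). Choose a smooth lift of the joint angles so that $e$ lies within a distance of $Rr(0)$ that is bounded independently of $R$. Only the slow variable $e/\rho$ varies on this graph, with Lipschitz constant $O(1/\rho)$. After enlarging $C_1$ and then $\rho_0$, this graph is a disk for all large $R$.

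On any disk, $e$ and $z$ vary by $O(1)$, and $t$ varies by $O(1/\rho_*)$. If (14) holds at its points, then $R(|\dot r|+|\dot\zeta|)=O(\rho_*)$ throughout its interval of times. Therefore $d$ varies on the disk by at most a constant $C_2$, independent of $R$ and $\kappa$.

**Step 3: choosing the branches.** Put

$$C_3=2C_2(L+1)+(L+1)^2.$$

Choose $\kappa_1\ge C_3+C_2+L+1$ that also bounds $|d|$ on the initial disk. Set $\kappa=\kappa_1+L+1$. Now fix $R\ge R_0(\kappa)$ so large that $R^2\inf E_r\ge\rho_0^2$.

We construct successive disks with two properties:

1. $|d|\le\kappa_1$ on the disk.
2. Each of its points is reached from the initial disk by a solution along which $|d|\le\kappa$.

Suppose one such disk is given, and follow any branch. As long as $|d|\le\kappa$, Lemma 10 gives

$$\int|\dot d-\dot q|\,dt\le2wL\le\tfrac12 .$$

So $d$ moves by at most $L+\frac12$, and $|d|$ cannot reach $\kappa$. Hence (14) holds throughout the branch. The new graph therefore lies in $\Omega$, is a disk, and has property 2.

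To obtain property 1, let $d_0$ be the value of $d$ at one point of the current disk. If $|d_0|<C_3$, choose any branch. On the next disk,

$$|d|\le C_3+C_2+L+1\le\kappa_1.$$

If $|d_0|\ge C_3$, choose the branch for $\xi=-d_0/|d_0|$. The increment $\Delta d$ along each of its segments satisfies $d_0\cdot\Delta d\le-|d_0|/2$. Since $|d-d_0|\le C_2$ on the current disk,

$$|d+\Delta d|^2\le|d|^2-|d_0|+C_3\le|d|^2.$$

This completes the induction.

The initial points that follow the first $m$ chosen branches form a decreasing sequence of nonempty compact sets. Take a point in their intersection. Each branch has length greater than 1, and solutions exist for all positive times, so the branches cover all of $[0,\infty)$.

Along this solution, $|d|\le\kappa$ for all $t\ge0$. Lemma 10 gives $\rho\ge R\sqrt c\,\mathrm e^{\sigma t}$. Its proof gives $e=Rr+O(1)$, which is unbounded. ∎

## 5. Proofs of the remaining results

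We first handle singular integral gains. Suppose that $\xi^{\mathsf T}K_I=0$ with $\xi\ne0$, and that a solution of (1)–(2) has $(e,\dot q)\to0$. Then

$$\xi^{\mathsf T}M\dot q\to0,\qquad \frac d{dt}(\xi^{\mathsf T}M\dot q)\to-\xi^{\mathsf T}g(q^*).$$

This forces $\xi^{\mathsf T}g(q^*)=0$. So if the values of $g$ span $\mathbb R^n$, global regulation requires an invertible $K_I$. Under this spanning condition, (a) implies (b).

**Proof of Theorem 2.** Take the wrist of Proposition 6 with its first axis horizontal. Place the centre of mass of the third link slightly off the wrist centre, along its first body axis. Up to a nonzero factor, the potential is

$$V=\cos\psi\cos\varphi-\sin\psi\cos\theta\sin\varphi.$$

Its Fourier frequencies include all of $(\pm1,\pm1,\pm1)$, which span $\mathbb R^3$. Hence no nonzero $\xi$ has $\xi\cdot\nabla V\equiv0$, and the spanning condition holds.

Both $M$ and $V$ depend smoothly on the geometric and inertial parameters. Steerability and the spanning condition are open. Giving the middle link a small positive mass and inertia therefore yields an open set of physical 3R arms with both properties. Theorem 8 gives (a), and (b) follows. ∎

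**Proof of Theorem 3.** Use Proposition 7 and Theorem 8 with $V=\sum_i\cos q_i$. ∎

**Proof of Corollary 4.** Theorem 1 covers $n\le2$, and Theorem 2 covers $n=3$.

For $n>3$, mount an arm from Theorem 2 on $n-3$ balanced turntables coaxial with its first joint. Use absolute angles about this axis as coordinates. The turntables become constant inertias, mechanically decoupled from the arm. The gains change by congruence, so they remain positive definite.

Label the turntable and arm blocks by $t$ and $a$. Let $J$ be the inertia matrix of the turntables. Together with the PID controller, they form a controller (3) for the arm, with state

$$\Big(e_t,\ \ J\dot e_t+K_D^{ta}e_a,\ \ \int e\Big).$$

Its integral gain is the Schur complement $K_I^{aa}-K_I^{at}(K_I^{tt})^{-1}K_I^{ta}$, which is invertible. Theorem 2(a) gives a diverging solution. ∎

## 6. Scope

The diverging solutions start at high speed, with a threshold depending on the gains. This is consistent with semiglobal stability. No claim is made that they fill a set of positive measure.

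The gains in Theorem 1 are generally not diagonal. Whether diagonal gains suffice for every 2R arm is not decided here.

A small asymmetry separates the two outcomes. If the third link in (6) has moments $(1,1,1)$, then $M=M_0$ depends only on $\theta$, and Theorem 1 gives globally stabilizing gains. With moments $(1+2\delta,1,1)$ and small $\delta>0$, no such gains exist.

## References

1. T. Ishizaki, T. Nishino, A. Chakrabortty, *Equilibrium-independent passivity of power systems: a link between classical and two-axis synchronous generator models*, arXiv:2304.00987.
2. S. Arimoto, F. Miyazaki, *Stability and robustness of PID feedback control for robot manipulators of sensory capability*, in Robotics Research: The First International Symposium, MIT Press, 1984.
3. J. Alvarez-Ramirez, I. Cervantes, R. Kelly, *PID regulation of robot manipulators: stability and performance*, Systems Control Lett. 41 (2000).
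4. R. Kelly, *Global positioning of robot manipulators via PD control plus a class of nonlinear integral actions*, IEEE Trans. Automat. Control 43 (1998).
5. A. Loría, E. Lefeber, H. Nijmeijer, *Global asymptotic stability of robot manipulators with linear PID and PI²D control*, Stability and Control: Theory and Applications 3 (2000).
6. C. Zhao, J. Zhu, L. Guo, *Necessary and sufficient criteria for global PID regulation of nonlinear uncertain systems*, arXiv:2610.32703.
7. L. Guo et al., *On global regulatability of robot manipulators by classical PID*, arXiv:2609.01207.
8. G. H. Hines, M. Arcak, A. K. Packard, *Equilibrium-independent passivity: a new definition and numerical certification*, Automatica 47 (2011).
9. V. Gelfreich, D. Turaev, *Unbounded energy growth in Hamiltonian systems with a slowly varying parameter*, Comm. Math. Phys. 283 (2008).
10. N. Brännström, V. Gelfreich, *Drift of slow variables in slow-fast Hamiltonian systems*, arXiv:0710.1576; N. Brännström, E. De Simone, V. Gelfreich, *Geometric shadowing in slow-fast Hamiltonian systems*, arXiv:0905.3087.
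11. L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb. 3 (1967).
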